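\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\nind}[1]{\mathrel{\not\downarrow_{#1}}}
\newcommand{\bbar}{\bar b}
\newcommand{\cbar}{\bar c}
\newcommand{\bp}{\noindent{\bf Proof.}\quad}
\newcommand{\ep}{\hfill$\Box$\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\title{A short proof that non-locally modular leaves are constructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b$ realize a non-locally modular regular type $p$ over a model $M$ of a
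classifiable theory. Bouscaren, Hart, Hrushovski and Laskowski proved that any
model $N\supseteq Mb$ dominated by $b$ over $M$ is constructible and minimal
over $Mb$. We give a shorter proof, which uses neither the Hrushovski--Shelah
dichotomy theorem nor the definability of $p$-weight. In fact $p$-simple types
do not appear at all. Their place is taken by a formula of least rank and one
application of compactness.
\end{abstract}

\section{Introduction}

An $\omega$-stable theory has a prime model over every set. The computation of
uncountable spectra in \cite{HHL} depends in part on whether this remains true
in a classifiable theory when the set consists of a model and one realization
of a regular type. Bouscaren, Hart, Hrushovski and Laskowski showed that only
locally modular types can cause trouble. The following is their main theorem
\cite[Theorem~5.20]{BHHL}.

\medskip
\noindent{\bf Theorem~\ref{main}}
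{\em Let $T$ be classifiable, let $M$ be an arbitrary model of $T$, and let $b$
realize a regular type $p\in S(M)$ that is not locally modular. If a model
$N\supseteq Mb$ is dominated by $b$ over $M$, then $N$ is constructible and
minimal over $Mb$.}
\medskip

The proof in \cite{BHHL} rests on two theorems of Hrushovski and Shelah
\cite[Theorems~1(b) and~2(b)]{HrSh}: such a type $p$ is strongly regular, and
$p$-weight is definable and continuous inside some formula of $p$. Here we
prove the theorem from textbook superstability alone. We keep the strategy of
\cite{BHHL}, which is to embed all the dominated models into a single countable
model, and simplify its execution in three ways.
\begin{itemize}
\item We use a witness to non-modularity whose extra point is not required to
realize $p$. The properties asked of this point are open by compactness
(Lemma~\ref{witness}). This is the main change. It removes both theorems of
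\cite{HrSh}, along with $p$-simplicity, $p$-weight, semiregularity and
$p$-disjointness.
\item We do not work over $na$-substructures. One Morley sequence in the base
supplies the submodel we need (Lemma~\ref{submodel}), and Baire category turns
a count of types into isolation over every countable model
(Corollary~\ref{countable}).
\item Every minimality argument is an instance of a single statement
(Lemma~\ref{minimal}).
\end{itemize}

We work in a monster model $\C$ of $T=T^{eq}$, and models are small elementary
submodels of $\C$. We write $X\ind{A}Y$ for independence, $\equiv_A$ for
equality of types over $A$, and $p|A$ for the non-forking extension of a
stationary type $p$. Embeddings are elementary. Section~2 gives the definitions
and describes what is taken from earlier work. Section~3 contains the proof.
The classical facts that it quotes are stated in the Appendix, and no result of
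\cite{BHHL} is assumed. The results of \cite{BHHL} on strong $p$-semiregularity
play no part in Theorem~\ref{main}, and we do not discuss them.

\medskip
\centerline{{\bf Throughout, $T$ is a classifiable theory.}}

\section{Some historical background}

The setting comes from Shelah's proof of the Main Gap \cite{Shc}.

\begin{Definition}{\em
A countable complete theory is {\em classifiable} if it is superstable and has
both NDOP and PMOP. Here PMOP says that whenever two models $N_1,N_2$ are
independent over a common submodel, some model is constructible over
$N_1\cup N_2$. We call such a model a {\em join} of $N_1$ and $N_2$.}
\end{Definition}

Constructible models are prime, so any model containing $N_1\cup N_2$ contains
a join. A set $Y$ is {\em dominated} by $X$ over $A$ if $Z\ind{A}X$ implies
$Z\ind{A}Y$ for all $Z$. A model is {\em minimal} over a subset $A$ if no
proper elementary submodel contains $A$. We use NDOP only to know that
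non-locally modular regular types have the following property
(Fact~\ref{geometry}(3)).

\begin{Definition}{\em
A regular type $p$ has {\em depth zero} if, whenever $p$ is based on an a-model
$M$ and $b$ realizes $p|M$, no non-algebraic type over $M[b]$ is orthogonal to
$M$. Here $M[b]$ is the a-prime model over $Mb$.}
\end{Definition}

Models dominated by a realization of a depth zero type are the leaves of the
tree decompositions of Shelah and Buechler \cite{ShBu}. A leaf need not be
constructible over the realization that dominates it; a locally modular example
is given in \cite[Section~2]{BHHL}.

The connection between non-local modularity and isolation goes back to
Buechler's dichotomy for weakly minimal types \cite{Bu} and its extension to
regular types in \cite{HrSh}. The geometric idea is that two generic curves
through a point, taken from a large enough family, are independent and together
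determine the point. In \cite[Proposition~5.16 and Corollary~5.17]{BHHL} this
idea is applied to whole models. An arbitrary leaf is embedded into the prime
model over four independent copies of a fixed leaf, and it follows that only
countably many types are realized in leaves. Proposition~\ref{embed} below is a
version of that argument. Lemma~\ref{minimal} is a variant of
\cite[Proposition~5.14]{BHHL}, and the final passage from countable to
arbitrary models also follows \cite{BHHL}.

The difficulty in the embedding argument is that the geometric configuration
must be found inside a prescribed model, which may omit many types. So the
configuration has to be captured by a formula, and this is where \cite{BHHL}
calls on \cite{HrSh}. Lemma~\ref{witness} provides a formula by elementary
means, using two familiar devices. Formulas of least rank non-orthogonal to a
regular type appear, for instance, in \cite[Section~3.1]{HHL}. Moving generic
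points into the base is the usual way of deriving local modularity from
linearity. Finally, the rank argument in Lemma~\ref{submodel} is adapted from
\cite[Lemma~5.3]{ShBu}.

\section{Constructible, minimal models over a realization of $p$}

Given a regular type $p$ over a model $M$ and any set $X$, put
\[
\cl(X)=\{x\in p(\C): x\nind{M}X\}.
\]
The set $X$ need not consist of realizations of $p$. For $x,y\in p(\C)$,
regularity and the symmetry of forking give, respectively,
\begin{itemize}
\item[(R)] if $x\in\cl(X)$, then $\cl(Xx)=\cl(X)$;
\item[(E)] if $x\in\cl(Xy)\setminus\cl(X)$, then $y\in\cl(Xx)$.
\end{itemize}
A {\em Morley tuple} is a realization of some $p^{(n)}$, that is, a finite
tuple from $p(\C)$ in which no term lies in the closure of the earlier ones.

\subsection{Preparing the base model}

In this subsection and the next, fix a countable model $M_0$ and a regular type
$p_0\in S(M_0)$. We first enlarge $M_0$, and find a formula all of whose
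solutions satisfy the analogue of (R).

\begin{Lemma}\label{base}
There are a countable model $M\supseteq M_0$ and a formula $\theta(x)$ over $M$
such that the following hold for $p=p_0|M$.
\begin{enumerate}
\item If $g$ is a finite tuple and $\cbar$ is a Morley tuple with
$\cbar\ind{M}g$, then $\tp(\cbar/M_0g)$ is realized in $M$.
\item Every realization of $p$ forks over $M$ with some solution of $\theta$.
\item If $\theta(a)$ holds, $X$ is finite and $a\nind{M}X$, then
$\cl(Xa)=\cl(X)$.
\end{enumerate}
\end{Lemma}

\bp Consider the triples $(B,u,v)$ in which $B\supseteq M_0$ is countable, $u$
realizes $p_0|B$, and $v$ is an element with $v\nind{B}u$. These exist, since
we may take $v=u$. Choose one with $\alpha=R^\infty(v/B)$ least. Let
$M\supseteq B$ be a countable model containing an infinite Morley sequence $I$
of $p_0$ over $M_0$. Moving $M$ over $B$, we may assume $M\ind{B}uv$. Then $u$
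realizes $p$, $v\nind{M}u$, and $R^\infty(v/M)=\alpha$. Choose
$\theta\in\tp(v/M)$ of rank $\alpha$.

(1) By superstability, $g\ind{M_0I_0}I$ for some finite $I_0\subseteq I$. If
$\cbar$ has length $n$, then any $n$ distinct elements of $I\setminus I_0$
realize $p_0^{(n)}|M_0g$, which is $\tp(\cbar/M_0g)$.

(2) This holds for $u$, and hence for its conjugates over $M$.

(3) We have $R^\infty(a/MX)<\alpha$. Any $y\in p(\C)\setminus\cl(X)$ realizes
$p_0|MX$, so $y\ind{MX}a$ by the minimality of $\alpha$. Thus
$y\notin\cl(Xa)$.
\ep

Fix such $M$, $p$ and $\theta$ until the end of Subsection~\ref{witsec}.

\begin{Lemma}\label{submodel}
Let $P\supseteq M$ be a model and $\cbar$ a Morley tuple. If $A$ is maximal
subject to $M\subseteq A\subseteq P$ and $A\ind{M}\cbar$, then $A$ is a model.
\end{Lemma}

\bp We show that every consistent formula $\varphi(x)$ over $A$ has a solution
in $A$. After strengthening $\varphi$, we may assume that no consistent formula
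over $A$ that implies $\varphi$ has smaller $R^\infty$-rank. Take
$e\in\varphi(P)$.

Suppose $e\nind{A}\cbar$. Then some $\psi(x,g,\cbar)\in\tp(e/A\cbar)$ implies
$\varphi$ and has smaller rank, where $g$ is a tuple from $A$ that includes the
parameters of $\varphi$. By Lemma~\ref{base}(1) there is $\cbar_0$ in $M$ with
$\cbar_0\equiv_g\cbar$, and $\psi(x,g,\cbar_0)$ contradicts the choice of
$\varphi$. So $Ae\ind{M}\cbar$, and $e\in A$ by maximality.
\ep

\subsection{An open witness to non-modularity}\label{witsec}

In the next lemma, think of $ab$ as a point and of $\cbar d$ as the parameters
of a curve through it. Clause (iii) says that this curve and a generic
conjugate through the same point determine $b$ up to closure. The solutions of
$\chi$ are allowed to have various types over $M$.

\begin{Lemma}\label{witness}
Suppose $p_0$ is not locally modular. Then there are a Morley tuple $b\cbar d$
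and a consistent formula $\chi(x)$ over $Mb\cbar d$ such that every solution
$a$ of $\chi$ satisfies:
\begin{enumerate}
\item[{\rm(i)}] $ab\ind{M}\cbar$;
\item[{\rm(ii)}] $d\in\cl(ab\cbar)$;
\item[{\rm(iii)}] if $\cbar'd'\equiv_{Mab}\cbar d$ and
$\cbar'\ind{M}ab\cbar d$, then $b\in\cl(\cbar d\cbar'd')$.
\end{enumerate}
\end{Lemma}

\bp By Fact~\ref{geometry}(1) and (2), there are a non-empty closed
$Y\subseteq p(\C)$ and $u,b\in p(\C)$ such that $b\in\cl(uY)$, but
$b\notin\cl(uz)$ for all $z\in Y$. In particular $b\notin Y$ and
$b\notin\cl(u)$. Let $\cbar d$ list a minimal subset of $Y$ with
$b\in\cl(u\cbar d)$. Then $b\cbar d$ is a Morley tuple, and $d\in\cl(ub\cbar)$
by (E).

Choose a solution $a$ of $\theta$ that forks with $u$ over $M$. By (R) and
Lemma~\ref{base}(3), $\cl(Xa)=\cl(Xau)=\cl(Xu)$ for every finite $X$. So $a$
satisfies (ii), $b\in\cl(a\cbar d)$, and
\begin{equation}
b\notin\cl(az)\quad\hbox{for all } z\in\cl(\cbar d).\tag{$*$}
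\end{equation}

\noindent{\bf Claim.} This $a$ satisfies (iii).
\medskip

\bp Suppose $\cbar'd'$ is a counterexample. By conjugacy,
$d'\in\cl(ab\cbar')$ and $b\in\cl(a\cbar'd')$. By (ii) we have
$a\nind{M}b\cbar d$, so Lemma~\ref{base}(3) gives
$d'\in\cl(ab\cbar d\cbar')=\cl(b\cbar d\cbar')$. As
$b\notin\cl(\cbar d\cbar'd')$, it follows from (E) that
$d'\in\cl(\cbar d\cbar')$. Thus, for some finite tuple $m$ from $M$,
\[
d'\nind{M_0}m\cbar d\cbar'\qquad\hbox{and}\qquad b\nind{M_0}ma\cbar'd'.
\]
By Lemma~\ref{base}(1), some automorphism fixes $M_0mab\cbar d$ pointwise and
sends $\cbar'$ into $M$. The image $z$ of $d'$ realizes $p_0$, and
\[
z\nind{M_0}M\cbar d\qquad\hbox{and}\qquad b\nind{M_0}Maz.
\]
By $(*)$, $b$ realizes $p_0|Ma$, so $b$ forks with $z$ over $Ma$. Since $p_0$
is regular, $\tp(z/Ma)$ cannot be a forking extension of $p_0$. Hence $z$
realizes $p$. The last display now says that $z\in\cl(\cbar d)$ and
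$b\in\cl(az)$, contrary to $(*)$.
\ep

Now keep $b\cbar d$ fixed and let $a$ vary. By definability of types, the
relation ``$\bar y$ realizes $p^{(k)}|M\bar w$'' between finite tuples $\bar y$
and $\bar w$ is type-definable over $M$. Let $n$ be the length of $\cbar$. An
element $x$ fails (ii) exactly when $d\models p|Mxb\cbar$. It fails (iii)
exactly when there exist $\cbar',d'$ with
\[
\cbar'd'\equiv_{Mxb}\cbar d,\qquad
\cbar'\models p^{(n)}|Mxb\cbar d,\qquad
b\models p|M\cbar d\cbar'd'.
\]
By compactness, both failures are type-definable conditions on $x$ over
$Mb\cbar d$. So there is $\chi(x)\in\tp(a/Mb\cbar d)$ all of whose solutions
satisfy $\theta$, (ii) and (iii).

Finally, let $a^*$ be any solution of $\chi$. As
$d\in\cl(a^*b\cbar)\setminus\cl(b\cbar)$, Lemma~\ref{base}(3) forces
$a^*\ind{M}b\cbar$. Together with $b\ind{M}\cbar$, this gives (i).
\ep

\subsection{Depth zero and minimality}

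In this subsection the model $M$ is arbitrary.

\begin{Lemma}\label{minimal}
Let $p\in S(M)$ be regular of depth zero, let $\bbar=(b_1,\dots,b_k)$ be a
Morley tuple, and let $N\supseteq M\bbar$ be a model dominated by $\bbar$ over
$M$. If $N'$ is a model with $M\subseteq N'\subseteq N$ and
$\bbar\subseteq\cl(N')$, then $N'=N$.
\end{Lemma}

\bp Assume first that $M$ is an a-model, and suppose $N'\neq N$. By
Fact~\ref{three}(1), some regular $q\in S(N')$ is realized in $N$. Choose a
finite tuple $g$ from $N'$ over which $q$ does not fork. Put $M^0=M$ and
$M^i=M^{i-1}[b_i]$ for $1\le i\le k$. By Fact~\ref{amodel}(1), each $b_i$
realizes $p|M^{i-1}$, and after moving this chain over $M\bbar$ we may assume
that $g$ lies in $M^k$. Thus $q\not\perp M^k$. If $q\not\perp M^i$ with $i>0$,
then $q$ is non-orthogonal to a regular type over $M^i$. By depth zero that
type is non-orthogonal to $M^{i-1}$, and hence so is $q$
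(Fact~\ref{amodel}(2) and (3)). Therefore $q\not\perp M$, and
Fact~\ref{three}(2) gives $h\in N$ with $r=\tp(h/M)$ regular and $h\ind{M}N'$.

We check that $h\ind{M}\bbar$. This is clear if $r\perp p$. Otherwise, by
Fact~\ref{amodel}(3), $r$ is orthogonal to every forking extension of $p$, and
so to each $\stp(b_i/N'b_1\dots b_{i-1})$. Adding the $b_i$ one at a time, we
get $h\ind{M}N'\bbar$. In either case domination yields $h\ind{M}N$, which is
impossible as $h\in N\setminus M$.

For general $M$, choose an a-model $M^*\supseteq M$ with $M^*\ind{M}N$. Let $P$
be a join of $N$ and $M^*$, and let $P'\subseteq P$ be a join of $N'$ and
$M^*$. By Facts~\ref{calculus} and~\ref{models}(2), $P$ is dominated by $\bbar$
over $M^*$. Moreover, $\bbar$ is a Morley tuple of $p|M^*$, and each $b_i$
forks with $P'$ over $M^*$. So $P'=P$ by the first case. On the other hand,
$N\ind{N'}M^*$, and $P'$ is dominated by $M^*$ over $N'$ by
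Fact~\ref{models}(2). Hence $N\ind{N'}P$. As $N\subseteq P$, this gives $N=N'$.
\ep

\subsection{The main theorem}

\begin{Proposition}\label{embed}
Let $p_0$ be a non-locally modular regular type over a countable model $M_0$,
and let $M$ and $p$ be as in Lemma~\ref{base}. There is a countable model
$K\supseteq M$ such that, for each realization $b$ of $p$, every model
$N\supseteq Mb$ dominated by $b$ over $M$ embeds into $K$ over $M$.
\end{Proposition}

\bp In this proof, domination and independence are over $M$. By
Fact~\ref{geometry}, $p$ has depth zero. Take $b\cbar d$ and $\chi$ from
Lemma~\ref{witness}. By conjugacy it is enough to treat this particular $b$.

Using Fact~\ref{models}(1), choose a countable model $C\supseteq M\cbar$
dominated by $\cbar$, and then a countable model $L\supseteq Cd$ dominated by
$Cd$. By Fact~\ref{calculus}, $L$ is dominated by $\cbar d$. Let $K$ be a join
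of two independent conjugates of $L$ over $M$. Being prime over a countable
set, $K$ is countable.

Let $N$ be given. By Fact~\ref{joins}, $N$ and $L$ have a join $P$, which is
dominated by $b\cbar d$. Choose $a\in\chi(P)$. By (i), Zorn's lemma and
Lemma~\ref{submodel}, there is a model $A$ with $Mab\subseteq A\subseteq P$ and
$A\ind{M}\cbar$. Then $A\ind{M}C$, so $P$ contains a join of $A$ and $C$. By
(ii), the closure of this join includes $b\cbar d$, so the join equals $P$ by
Lemma~\ref{minimal}. Thus
\[
P\hbox{ is prime over }A\cup C.
\]

Choose $C'\cbar'\equiv_M C\cbar$ with $C'\ind{M}P$, and let $Q$ be a join of
$P$ and $C'$. By Fact~\ref{joins}, $Q$ is dominated by the Morley tuple
$b\cbar d\cbar'$. Both $C$ and $C'$ are independent from $A$, so
$C'\cbar'\equiv_A C\cbar$. By primeness, there is an embedding $f:P\to Q$ that
fixes $A$ pointwise and sends $\cbar$ to $\cbar'$. Put $d'=f(d)$ and $L'=f(L)$.

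By (iii), $b\in\cl(\cbar d\cbar'd')$. Since $b\notin\cl(\cbar d\cbar')$, (R)
shows that $d'\notin\cl(\cbar d\cbar')$. So $\cbar d\cbar'd'$ is a Morley
tuple, and $L\ind{M}L'$ by domination. Hence $Q$ contains a join of $L$ and
$L'$. The closure of this join includes $b\cbar d\cbar'$, so the join equals
$Q$ by Lemma~\ref{minimal}. Thus
\[
Q\hbox{ is prime over }L\cup L'.
\]
By stationarity, $(L,L')$ has the same type over $M$ as the pair used to define
$K$. So $Q$ embeds into $K$ over $M$, and $N\subseteq Q$.
\ep

\begin{Corollary}\label{countable}
If $b$ realizes a non-locally modular regular type $p_0$ over a countable model
$M_0$, then some model is constructible over $M_0b$.
\end{Corollary}

\bp Take $M$, $p$ and $K$ as in Proposition~\ref{embed}. We may assume that $b$
realizes $p$. Fix a finite tuple $x$ of variables, and let $G$ be the set of
$\ell$-isolated types in $S_x(M_0b)$.

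Suppose $\tp(e/M_0b)\in G$. Then $be$ is dominated by $b$ over $M_0$ by
Fact~\ref{local}(2), and hence over $M$ by Fact~\ref{calculus}. By
Fact~\ref{models}(1), $Mbe$ lies in a model dominated by $b$ over $M$. So
$\tp(be/M_0)$ is realized in $K$. This type determines $\tp(e/M_0b)$, and
therefore $G$ is countable.

By Fact~\ref{local}(1), $G$ is comeagre in $S_x(M_0b)$. Each non-isolated type
is a nowhere dense point, so $G$ remains comeagre when its countably many
non-isolated members are removed. By the Baire category theorem, the isolated
types are dense in $S_x(M_0b)$. As this holds for every $x$, there is a
countable atomic model over $M_0b$, and any enumeration of it in order type
$\omega$ is a construction sequence.
\ep

\begin{Theorem}\label{main}
Let $T$ be classifiable, let $M$ be an arbitrary model of $T$, and let $b$
realize a regular type $p\in S(M)$ that is not locally modular. If a model
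$N\supseteq Mb$ is dominated by $b$ over $M$, then $N$ is constructible and
minimal over $Mb$.
\end{Theorem}

\bp By Fact~\ref{geometry}(3), $p$ has depth zero, so $N$ is minimal over $Mb$
by Lemma~\ref{minimal}.

Choose a countable model $M_0\subseteq M$ with $b\ind{M_0}M$. Then $\tp(b/M_0)$
is parallel to $p$, so it is regular and not locally modular. By
Corollary~\ref{countable} there is a model $N_0$ constructible over $M_0b$. By
Fact~\ref{models}(2) and (3), $N_0\ind{M_0}M$, and a construction sequence for
$N_0$ over $M_0b$ is also a construction sequence over $Mb$. Follow this
sequence by the construction of a join $N_1$ of $N_0$ and $M$. This shows that
$N_1$ is constructible over $Mb$. So $N_1$ embeds into $N$ over $Mb$, and the
embedding is onto because $N$ is minimal over $Mb$.
\ep

\appendix
\section{Appendix}

We state here the classical results used above; general references are
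\cite{Pillay} and \cite{Shc}. Recall that in a superstable theory the rank
$R^\infty$ is ordinal-valued and invariant under automorphisms. The rank of a
complete type is the least rank of a formula in it, and an extension of a
complete type forks exactly when its rank is smaller.

\subsection{Domination and isolation}

Domination over a fixed base is transitive, directly from its definition.

\begin{Fact}\label{calculus}
Suppose $Y$ is dominated by $X$ over $M$, and $X\ind{M}Z$. Then $Y$ is
dominated by $X$ over $MZ$, and $YZ$ is dominated by $XZ$ over $M$.
\end{Fact}

\bp If $W\ind{MZ}X$, then $WZ\ind{M}X$. Hence $WZ\ind{M}Y$, and so
$W\ind{MZ}Y$. If also $W\ind{M}Z$, then $W\ind{M}YZ$.
\ep

A {\em construction sequence} over $A$ is a sequence $(e_i:i<\beta)$ in which
each $\tp(e_i/A\cup\{e_j:j<i\})$ is isolated. A model containing $A$ is
{\em constructible} over $A$ if such a sequence enumerates it. A type
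$q\in S_x(A)$ is {\em $\ell$-isolated} if, for each formula $\varphi(x,y)$,
some formula in $q$ decides every instance of $\varphi$ over $A$.

\begin{Fact}\label{local}
\begin{enumerate}
\item For every set $A$, the $\ell$-isolated types form a dense $G_\delta$
subset of $S_x(A)$.
\item Let $M\subseteq A$ be a model and let $\tp(e/A)$ be $\ell$-isolated. If
$Z\ind{M}A$, then $\tp(e/A)\vdash\tp(e/AZ)$. Consequently $Ae$ is dominated by
$A$ over $M$.
\end{enumerate}
\end{Fact}

\bp (1) Density holds in every countable stable theory \cite[IV~2.18]{Shc}.
Each of the countably many formulas $\varphi(x,y)$ imposes an open condition.

(2) Since $\tp(Z/A)$ is finitely satisfiable in $M$, a formula over $A$ that
decides all instances of $\varphi$ over $A$ also decides all instances over
$AZ$. So $\tp(e/A)$ has only one extension to $AZ$, and that extension must be
non-forking.
\ep

Applying Fact~\ref{local} to one element at a time gives the following.

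\begin{Fact}\label{models}
Let $M$ be a model and $A\supseteq M$.
\begin{enumerate}
\item Some model containing $A$ is dominated by $A$ over $M$. It can be taken
countable if $A$ is countable.
\item Every model constructible over $A$ is dominated by $A$ over $M$.
\item If $Z\ind{M}A$, then every construction sequence over $A$ is a
construction sequence over $AZ$.
\end{enumerate}
\end{Fact}

Fact~\ref{models}(2) and two applications of Fact~\ref{calculus} now yield:

\begin{Fact}\label{joins}
For $i=1,2$, let $N_i\supseteq MX_i$ be a model dominated by $X_i$ over the
model $M$. If $X_1\ind{M}X_2$, then $N_1\ind{M}N_2$, and every join of $N_1$
and $N_2$ is dominated by $X_1X_2$ over $M$.
\end{Fact}

\subsection{Regular types}

A non-algebraic stationary type is {\em regular} if it is orthogonal to each of
its forking extensions. Forking then defines a pregeometry on its realizations.
This pregeometry is {\em modular} if
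$\dim(X\cup Y)+\dim(X\cap Y)=\dim X+\dim Y$ for all finite-dimensional closed
$X$ and $Y$. The type is {\em locally modular} if this equation holds whenever
$\dim(X\cap Y)>0$.

\begin{Fact}\label{geometry}
\begin{enumerate}
\item A pregeometry is modular if and only if, whenever $Y$ is closed and
non-empty and $b\in\cl(uY)$, there is $z\in Y$ with $b\in\cl(uz)$
{\rm\cite[Lemma~8.1.13]{Marker}}.
\item Local modularity of a regular type is invariant under parallelism
{\rm\cite[Section~7.2]{Pillay}}. In particular, if $p_0\in S(M_0)$ is not
locally modular and $M\supseteq M_0$, then the pregeometry of $p_0|M$ is not
modular.
\item In a superstable theory with NDOP, every non-trivial regular type has
depth zero {\rm\cite[X~7.2]{Shc}}. Trivial pregeometries are modular, so this
applies to every regular type that is not locally modular.
\end{enumerate}
\end{Fact}

An {\em a-model} is a model that realizes every strong type over each of its
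finite subsets. We write $q\not\perp M$ if $q$ is non-orthogonal to some type
over $M$. For the next fact, see \cite[Section~1.4 and Chapter~8]{Pillay}. Its
last clause holds because regular types have weight one.

\begin{Fact}\label{amodel}
Let $M$ be an a-model of a superstable theory, and let $b,g$ be finite tuples.
\begin{enumerate}
\item $M[b]$ is dominated by $b$ over $M$. If $bg$ is dominated by $b$ over
$M$, then $\tp(g/Mb)$ is realized in every a-model containing $Mb$.
\item A stationary type non-orthogonal to $M$ is non-orthogonal to some regular
type over $M$.
\item Two stationary types that are non-orthogonal to the same regular type are
non-orthogonal to each other.
\end{enumerate}
\end{Fact}

The last fact comes from \cite{ShBu}; see \cite[Propositions~8.3.2
and~8.3.6]{Pillay}. Its second clause is the three-model lemma in the special
case where the bottom model is an a-model.

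\begin{Fact}\label{three}
Let $N'\subsetneq N$ be models of a superstable theory.
\begin{enumerate}
\item Some regular type over $N'$ is realized in $N$.
\item If some regular type over $N'$ that is realized in $N$ is non-orthogonal
to an a-model $M\subseteq N'$, then there is $h\in N$ such that $\tp(h/M)$ is
regular and $h\ind{M}N'$.
\end{enumerate}
\end{Fact}

\end{document}
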